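# Vertical Brauer groups of del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Várilly-Alvarado and Viray proved that each Brauer class of a locally soluble quartic del Pezzo surface over a global field of characteristic ≠ 2 is vertical for a pencil with at most two reducible members. We extend this to all degrees ≥ 3 and all characteristics, and show that verticality fails in degrees 1 and 2. We determine exactly which locally soluble cubic surfaces have their whole Brauer group vertical over a single curve. We also answer negatively their question whether this always holds in degree 4. The negative results apply to all rational maps to curves.

## 1. Introduction

Let $X$ be a smooth projective geometrically integral surface over a field $k$. Let $\bar k$ be a separable closure, and put
$$\Gamma=\operatorname{Gal}(\bar k/k),\qquad \hat\Gamma=H^1(k,\mathbb Q/\mathbb Z)=H^2(k,\mathbb Z),\qquad \mathrm B(X)=\operatorname{Br}X/\operatorname{im}\operatorname{Br}k .$$
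A subset of $\operatorname{Br}X$ is *vertical for* a dominant rational map $f:X\dashrightarrow C$ to a curve if it lies in $f^*\operatorname{Br}k(C)$. We call it *vertical* if it is vertical for some such $f$. We write $g(f)$ for the arithmetic genus of the fibres of $f$, computed over an algebraic closure after resolving $f$ and taking the Stein factorization.

### Previous results

Let $X$ be a locally soluble quartic del Pezzo surface over a global field of characteristic ≠ 2. Várilly-Alvarado and Viray [VAV, Theorem 1.1] proved that each class in $\operatorname{Br}X$ is vertical for a projection from a plane with at most two geometrically reducible fibres. They also proved that all of $\operatorname{Br}X$ is pulled back from $\mathbb P^n$, where $n=\dim_{\mathbb F_2}\mathrm B(X)\le2$.

They asked whether some map to $\mathbb P^1$ suffices when $n=2$, and showed that it does if $X(k)\ne\emptyset$ [VAV, §6]. Lyczak and Sarapin [LS] showed over number fields that no *projection from a plane* suffices if $X(k)=\emptyset$. Mitankin and Salgado [MS] studied the fibrations of [VAV] in a special family.

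A cyclic algebra $(K/k,\varphi)$ is trivially vertical for the map $\varphi$. On cubic surfaces this covers the classes of order 2 [SD99] and some classes of order 3. I know of no general result in degree 3, and of no earlier del Pezzo surface whose Brauer group was proved to be non-vertical for every map.

### New results

We use the following hypothesis.

> $(*)$ The field $k$ is infinite, and $\operatorname{Pic}X_K\to(\operatorname{Pic}\bar X)^{\operatorname{Gal}(\bar k/K)}$ is surjective for every finite separable $K/k$.

It holds if $k$ is global and $X(\mathbb A_k)\neq\emptyset$, or if $k$ is infinite and $X(k)\ne\emptyset$, because then $\operatorname{Br}K\to\operatorname{Br}X_K$ is injective. The characteristic is arbitrary unless stated otherwise.

By [Ma, SD93], a del Pezzo surface of degree $d\ge5$ has $\mathrm B(X)=0$. For $d=4$, the group is $0$, $\mathbb Z/2$ or $(\mathbb Z/2)^2$. For $d=3$, it can also be $\mathbb Z/3$ or $(\mathbb Z/3)^2$.

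**Theorem A.** *Let $X$ be a del Pezzo surface of degree $d\ge3$ satisfying $(*)$. Every nonconstant $\mathcal A\in\operatorname{Br}X$ is vertical for a map $X\dashrightarrow\mathbb P^1$ given by a pencil in $|-mK_X|$. Here $m=1$ if $d=4$, and $m$ is the order of $\mathcal A$ in $\mathrm B(X)$ if $d=3$. The pencil has finite étale base locus, smooth general member, and exactly two non-integral geometric members, both reduced.*

The new cases are degree 3 and characteristic 2. The bound on the degree is optimal.

**Theorem B.** *Over every number field $k$, and for $d=1$ and $d=2$, there is a del Pezzo surface $X$ of degree $d$ with $X(k)\ne\emptyset$ and $\mathrm B(X)=\mathbb Z/2$ on which no nonconstant Brauer class is vertical.*

We next consider the whole Brauer group.

**Theorem C.** *Let $X$ be a smooth cubic surface satisfying $(*)$. Then $\operatorname{Br}X$ is vertical if and only if $\mathrm B(X)\not\cong(\mathbb Z/3)^2$. If $\mathrm B(X)\cong(\mathbb Z/2)^2$, a pencil of quadric sections suffices.*

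A quartic del Pezzo surface with $\mathrm B(X)\cong(\mathbb Z/2)^2$ determines a quadratic extension $L/k$ (Lemma 2.2), with character $\chi_L\in\hat\Gamma$. In characteristic ≠ 2 we have $L=k(\sqrt\varepsilon)$, where $\varepsilon$ is the common discriminant of three $k$-rational rank 4 quadrics containing $X$.

**Theorem D.** *Let $X$ be a quartic del Pezzo surface satisfying $(*)$, with $\mathrm B(X)\cong(\mathbb Z/2)^2$.*

1. *If $\operatorname{Br}X$ is vertical for $f$, then $\chi_L\in(g(f)-1)\hat\Gamma$. In particular, $\operatorname{Br}X$ is never vertical for a genus one fibration.*
2. *Suppose $\operatorname{char}k\ne2$. Then $X(k)\neq\emptyset$ if and only if, for some $f:X\dashrightarrow C$, the group $\operatorname{Br}X\cap f^*(\operatorname{Br}k(C)[2])$ surjects onto $\mathrm B(X)$.*
3. *Suppose $\operatorname{char}k\ne2$ and $\varepsilon$ is not a sum of two squares in $k$. Then $\operatorname{Br}X$ is vertical if and only if $X(k)\ne\emptyset$.*

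*Moreover, the surface over $\mathbb Q$ given by*
$$x^2+3y^2=uv,\qquad x^2+3z^2=(u+2v)(2u+3v) \tag{1}$$
*is everywhere locally soluble, and its Brauer group is not vertical.*

Thus the dimension $n$ in [VAV, Theorem 1.1] cannot be lowered, whatever maps are allowed. One case remains open. If $X(k)=\emptyset$, and either $\varepsilon$ is a sum of two squares or $\operatorname{char}k=2$, Theorem D restricts the possible maps but I do not exclude all of them.

The negative parts of Theorems C and D follow from a result on arbitrary surfaces. Let $r:\operatorname{Br}_1X\to H^1(k,\operatorname{Pic}\bar X)$ be the usual map on the algebraic Brauer group. The intersection form gives a pairing
$$\langle\mathcal A,\mathcal A'\rangle=r(\mathcal A)\cup r(\mathcal A')\in\hat\Gamma .$$

**Theorem E.** *Let $X$ be a smooth projective geometrically integral surface over a perfect field, and let $f:X\dashrightarrow C$ be a dominant map to a curve. Suppose $\beta,\beta'\in\operatorname{Br}k(C)$ pull back to classes $\mathcal A,\mathcal A'\in\operatorname{Br}X$. Then*
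$$2\langle\mathcal A,\mathcal A'\rangle=0\qquad\text{and}\qquad\langle\mathcal A,\mathcal A'\rangle=(g(f)-1)\psi\quad\text{for some }\psi\in\hat\Gamma .$$
*If $n\beta=n\beta'=0$, one can take $\psi$ with $n\psi=0$.*

The role of $g-1$ is analogous to its role in the work of Poonen and Stoll [PS] on the Cassels–Tate pairing.

## 2. Brauer classes and roots

Put $\Lambda=\operatorname{Pic}\bar X$. We use the standard description [CS21, §5.4]
$$\operatorname{Br}_1X=\ker\big(H^2(k,\bar k(X)^*)\to H^2(k,\operatorname{Div}\bar X)\big).$$
If a 2-cocycle $b$ represents $\mathcal A$, then $\operatorname{div}b=dD$ for a 1-cochain $D$ of divisors, and $r(\mathcal A)$ is the class of $D$ in $H^1(k,\Lambda)$. The kernel of $r$ consists of the constant classes. For example, let $L/k$ be quadratic with group $\langle\sigma\rangle$, and suppose $\operatorname{div}\varphi=D+\sigma D$ with $D$ defined over $L$. Then $(L/k,\varphi)\in\operatorname{Br}_1X$, and its image under $r$ is the class of the cocycle $\sigma\mapsto[D]$.

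Let $X$ be a del Pezzo surface of degree $d\le4$. Then $\bar X$ is a blow-up of $\mathbb P^2$ in $9-d$ rational points [Co], so $\operatorname{Br}X=\operatorname{Br}_1X$. Put $H=-K_X$ and $R=H^\perp\subset\Lambda$. We use the following standard facts [Ma].

* The lattice $R$ is a negative definite root lattice, and $\Gamma$ acts through a subgroup $G$ of its Weyl group $W$. The orthogonal projection of $\Lambda$ to $R_{\mathbb Q}$ is the dual lattice $R^*$.
* If $d=3$, then $R=E_6$. For each root $\alpha$, the system $|H+\alpha|$ of twisted cubics defines a morphism to $\mathbb P^2$ blowing down six lines. For each line $l$ we have $|\alpha\cdot l|\le1$.
* If $d=4$, then $R=D_5$. The ten conic classes are $H/2\pm e_i$ for $0\le i\le4$, where $e_i\cdot e_j=-\delta_{ij}$. The roots are $\pm e_i\pm e_j$ for $i\neq j$, and $W$ consists of the signed permutations with an even number of sign changes. Each line has a class of the form $H/4+\frac12\sum\pm e_i$.

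If $\xi\in R_{\mathbb Q}$ satisfies $\gamma\xi-\xi\in R$ for all $\gamma\in G$, write $[\xi]\in H^1(k,\Lambda)=H^1(G,\Lambda)$ for the class of this cocycle. Every class has this form, since $H^1(G,\Lambda_{\mathbb Q})=0$. Moreover,
$$[\xi]=0\iff\xi\in R^*+R_{\mathbb Q}^G. \tag{2}$$

The next two lemmas recast Swinnerton-Dyer's classification [SD93] in the form we need.

**Lemma 2.1.** *Let $d\in\{3,4\}$ and $0\ne a\in H^1(k,\Lambda)$. Then $a$ has order $p\in\{2,3\}$, and $G\subset W(\Psi)$ for a root subsystem $\Psi$ of the following type:*

* *$2A_1+A_3$, with $d=4$ and $p=2$;*
* *$A_1+A_5$, with $d=3$ and $p=2$;*
* *$3A_2$, with $d=3$ and $p=3$.*

*For a fundamental weight $\omega$ of any component $A_{p-1}$ of $\Psi$, we have $a=\pm[\omega]$.*

*Proof.* Write $a=[\xi]$. The maps $x\mapsto\gamma x-(\gamma\xi-\xi)$ belong to the affine Weyl group $R\rtimes W$ and fix $\xi$. Hence they fix pointwise the closure of the facet containing $\xi$ [Bo, V §3.3]. So, without changing the cocycle, we may assume that $\xi$ is a vertex of an alcove.

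Let $\Psi$ be the set of roots having integral product with $\xi$. Then $G\subset W(\Psi)$, and the diagram of $\Psi$ is the extended Dynkin diagram with one node removed. Thus $\Psi$ is either the whole root system or one of the three listed systems, for which $[R:\mathbb Z\Psi]=2,2,3$ respectively.

The map $\eta\mapsto[\eta]$ is a homomorphism from $(\mathbb Z\Psi)^*/R^*$, a group of order $[R:\mathbb Z\Psi]$, and its image contains $a$. So this order is a prime $p$, equal to the order of $a$. The weight $\omega$ has $|\omega^2|=1/2$ or $2/3$, whereas the minimal norms of $D_5^*$ and $E_6^*$ are $1$ and $4/3$. Hence $\omega$ generates $(\mathbb Z\Psi)^*/R^*$. ∎

**Lemma 2.2.** *Let $d\in\{3,4\}$ and $H^1(k,\Lambda)\cong(\mathbb Z/2)^2$. There are roots $\alpha,\alpha'$ with $\alpha\cdot\alpha'=\pm1$ such that $[\alpha/2]$ and $[\alpha'/2]$ generate $H^1(k,\Lambda)$. The group $\Gamma$ acts on both roots by the sign character of one quadratic extension $L/k$. If $d=4$, we may take $\alpha=e_0-e_1$ and $\alpha'=e_0-e_2$, and $\Gamma$ acts on $e_0,e_1,e_2$ by the same character.*

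*Proof.* By Lemma 2.1, two distinct nonzero classes have the form $[\alpha/2]$ and $[\alpha'/2]$, where $G$ acts on each root by a nontrivial sign character. We show that $\alpha\cdot\alpha'=0$ would imply $[(\alpha+\alpha')/2]=0$, a contradiction.

Let $d=3$. The group $W$ is transitive on orthogonal pairs of roots. In a blow-up basis $\ell,E_1,\dots,E_6$ we may therefore take $\alpha=E_1-E_2$ and $\alpha'=\ell-E_3-E_4-E_5$. Then $\alpha+\alpha'\equiv H+E_6\pmod{2\Lambda}$, so $E_6$ is invariant modulo 2. Distinct lines are distinct modulo 2, since their difference lies in the even lattice $R$ and has square $-2$ or $-4$. Hence $E_6$ is invariant, and $[(\alpha+\alpha')/2]=0$.

Let $d=4$. After renumbering and changing signs, $\alpha=e_0-e_1$, and $\alpha'$ is $e_0+e_1$ or $e_2-e_3$. In the first case $(\alpha+\alpha')/2\in R^*$. In the second case the parity condition on signs shows that $G$ fixes $e_4$, and $(\alpha+\alpha'+e_4)/2\in R^*$. In both cases (2) applies.

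Thus $\alpha\cdot\alpha'=\pm1$, which forces the two characters to agree. The last assertion follows because $G$ acts by signed permutations. ∎

## 3. Proof of Theorem A

Let $d\in\{3,4\}$, and let $0\neq a\in H^1(k,\Lambda)$ have order $p$. Choose a component $A_{p-1}$ as in Lemma 2.1, and let $M$ be its root lattice. Then $a$ comes from $H^1(k,M)$.

Define divisor classes $\lambda_j$, indexed by $J=J_0\sqcup J_1$, as follows.

| $(d,p)$ | roots of $M$ | $\lambda_j$ for $j\in J_0$ | $\lambda_j$ for $j\in J_1$ | $m$ |
|---|---|---|---|---|
| $(4,2)$ | $\pm(e_0-e_1)$ | $H/2\pm e_0$ | $H/2\pm e_1$ | 1 |
| $(3,2)$ | $\pm\alpha$ | $H\pm\alpha$ | $H,\ H$ | 2 |
| $(3,3)$ | $\pm\alpha_0,\pm\alpha_1,\pm\alpha_2$, with $\sum\alpha_i=0$ | $H+\alpha_i$ | $H-\alpha_i$ | 3 |

The first row is the construction of [VAV]. Twisted cubics were used to represent classes of order 3 in [EJ12].

The group $\Gamma$ acts on $J$; in the second row we let it permute $J_1$ as it permutes $\pm\alpha$. It preserves the unordered partition $\{J_0,J_1\}$. The classes in each part sum to $mH$. Classes in different parts have positive intersection number, and two classes in the same part have intersection number at least 2.

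Given $D_j\in|\lambda_j|$, put $F_i=\sum_{j\in J_i}D_j$.

**Lemma 3.1.** *For $(D_j)$ in a dense open subset of $\prod|\lambda_j|$, the following hold geometrically.*

(a) *The $D_j$ are smooth and irreducible. They meet transversally and away from the lines of $X$, and no three have a common point.*

(b) *Every member of the pencil $\langle F_0,F_1\rangle$ other than $F_0$ and $F_1$ is integral.*

*Proof.* The conditions are constructible, so we work at a geometric generic point, over an algebraically closed field $\Omega$.

(a) The systems are base point free with smooth irreducible general members. So only transversality needs proof. For $d=3$, each system defines an embedding away from the lines, and Bertini's theorem applies on the other curves. For $d=4$, curves in different parts have intersection number 1. The two conic pencils in one part define a finite map $\bar X\to\mathbb P^1\times\mathbb P^1$ of degree 2. This map is not a homeomorphism, since the pencils have reducible members. It is therefore separable, which gives transversality.

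(b) Suppose a third member is $D+D'$, with $D$ and $D'$ nonzero and effective. The base scheme is reduced, so each base point lies on exactly one of $D,D'$. Each of $D,D'$ meets $F_0\cup F_1$ only in base points, and contains at least one, since $H$ is ample.

Assign to each base point the pair in $J_0\times J_1$ indexing the two curves through it. Every pair occurs. Join two base points if their pairs agree in exactly one coordinate. The resulting graph is connected. Hence, after possibly exchanging $F_0$ and $F_1$, there are a component $Z$ of $F_0$, distinct components $A,B$ of $F_1$, and points
$$x\in Z\cap A,\qquad y\in Z\cap B,\qquad\text{with }x\in D,\ y\notin D.$$
Choose distinct points $n,n'\in A\cap B$.

Let $\Omega_0\subset\Omega$ be the algebraic closure of the field of definition of the curves $D_j\neq Z$. There is a member $Z_0\in|Z|$ over $\Omega_0$ that passes through $n$, is transversal there to $A$ and $B$, and misses $n'$. For $d=3$, take a general member through $n$. For $d=4$, take the unique member through $n$, and use $Z\cdot A=Z\cdot B=1$.

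Consider the $\Omega_0$-scheme
$$I=\{(Z',x',y')\in|Z|\times A\times B:\ x',y'\in Z'\}.$$
The projection $I\to|Z|$ is étale at $(Z_0,n,n)$, and its generic fibre is irreducible. Indeed, for $d=4$ that fibre is a single point. For $d=3$, let $\phi$ be the morphism defined by $|Z|$. The generic fibre lies in the locus $\phi(x')\ne\phi(y')$, which is a projective bundle over an open subset of $A\times B$.

Hence $(Z,x,y)$ specializes to $(Z_0,n,n)$. Choose a valuation $v$ of $\Omega$, trivial on $\Omega_0$, realizing this specialization. Among the base points on $A$, only $x$ reduces to $n$. Among those on $B$, only $y$ does. No base point reduces to $n'$.

The line bundle $\mathcal O(D)$ descends to $\Omega_0$. Trivialize its fibres at $n$ and $n'$ over $\Omega_0$, and let $s$ be a section with divisor $D$. Then $s(n),s(n')\in\Omega^*$. Scale $s|_A$ to be $v$-integral with nonzero reduction. The zeros of the reduction are the reductions of the points of $D\cap A$. They include $n$ but not $n'$, so $v(s(n))>v(s(n'))$. On $B$, the corresponding reduction vanishes at neither point, so $v(s(n))=v(s(n'))$. This is a contradiction. ∎

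By $(*)$, the product $\prod|\lambda_j|$ descends to a product of Weil restrictions of projective spaces. Its $k$-points are dense. We can therefore choose curves $D_j\subset\bar X$ as in Lemma 3.1 with $\gamma D_j=D_{\gamma j}$ for all $\gamma\in\Gamma$.

Choose equations $s_0,s_1\in H^0(\bar X,mH)$ for $F_0,F_1$ that are permuted by $\Gamma$. Their span descends to $k$ and defines $f:X\dashrightarrow\mathbb P^1_k$. The function $t=s_0/s_1\in\bar k(\mathbb P^1)$ satisfies $\gamma t=t^{\pm1}$.

Blowing up the étale base scheme gives a smooth surface $Y$ with a morphism to $\mathbb P^1$ whose fibres are the members of the pencil. Its critical points on $F_0$ are the nodes. They are isolated critical points, since the morphism has formal local equation $t=z_1z_2$ there. By properness, the general fibre is smooth.

It remains to prove verticality. Put
$$V=\Big(\bigoplus_j\mathbb ZD_j\Big)\Big/\mathbb Z(F_0-F_1).$$
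We claim that $a$ comes from $H^1(k,V)$.

* In the first row, $V$ embeds in $\Lambda$, and its image contains $M$.
* In the second row, write $F_0=T_++T_-$ and $F_1=E_++E_-$. In $V$ we have $T_+-E_+=-(T_--E_-)$. So $\alpha\mapsto T_+-E_+$ lifts $M\to\Lambda$ equivariantly to $V$.
* In the third row, let $D_\rho$ be the chosen curve of class $H+\rho$, for each root $\rho$ of $M$. The rule $\rho\mapsto D_\rho-D_{-\rho}$ respects the relation $\sum\alpha_i=0$. It gives an equivariant lift of twice the inclusion $M\to\Lambda$. This suffices, since $a$ has order 3.

Represent a preimage of $a$ by a cocycle in $V$, and lift it to a cochain $D$ of divisors. Then $dD$ is a 2-cocycle with values in $\mathbb Z(F_0-F_1)$. The divisor map identifies the Galois module $t^{\mathbb Z}\subset\bar k(\mathbb P^1)^*$ with $\mathbb Z(F_0-F_1)$. So $dD$ defines a class $\beta\in\operatorname{Br}k(\mathbb P^1)$ with $f^*\beta\in\operatorname{Br}X$ and $r(f^*\beta)=a$.

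Any $\mathcal A$ with $r(\mathcal A)=a$ differs from $f^*\beta$ by a constant class, so it is vertical for $f$. ∎

The proof also shows that $\mathrm B(X)=H^1(k,\Lambda)$ under $(*)$.

As in [VAV], the Brauer–Manin obstruction can now be read off from the pencil.

**Corollary 3.2.** *Let $X$ be a locally soluble smooth cubic surface over a number field, and let $\mathcal A\in\operatorname{Br}X$ be nonconstant. Then $X(\mathbb A_k)^{\mathcal A}\ne\emptyset$ if and only if some smooth $k$-member of the pencil constructed above is everywhere locally soluble.*

*Proof.* Suppose $\beta\in\operatorname{Br}k(\mathbb P^1)$ has unramified pullback to $Y$. Its residue at a closed point is killed by the field of definition of any geometric component of the fibre. So $\beta$ is ramified only under $F_0$ and $F_1$, and each residue has at most $p$ possible values. By Faddeev's exact sequence, one residue determines $\beta$ modulo constants. Hence $\mathcal A$ generates the vertical Brauer group of $Y$ modulo constants, and it is constant on each smooth $k$-fibre. The latter fact gives the "if" direction.

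For the converse we use [CS00], or [HW, Theorems 9.11 and 9.17]. These apply to a fibration over $\mathbb P^1$ with smooth projective total space, reduced fibres, and at most two non-integral geometric fibres. They show that if some adelic point is orthogonal to the vertical Brauer group, then some smooth $k$-fibre has an adelic point. By continuity, $X(\mathbb A_k)^{\mathcal A}\ne\emptyset$ implies $Y(\mathbb A_k)^{\mathcal A}\neq\emptyset$, so the result applies. ∎

## 4. Obstructions to verticality

In this section $k$ is perfect. This is harmless for del Pezzo surfaces, because passing to the perfect closure preserves $\Gamma$, $\Lambda$, the classes $r(\mathcal A)$, and verticality.

Given $f:X\dashrightarrow C$, replace $k(C)$ by its algebraic closure in $k(X)$, and take $C$ smooth and projective. Choose a sequence of blow-ups $\pi:Y\to X$ that makes $f$ a morphism. Put $g=g(f)$.

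For $c\in C(\bar k)$, let $F_c$ be the fibre and $P_c$ the free abelian group on its components. Put
$$N_c=P_c/\mathbb ZF_c,\qquad N=\bigoplus_cN_c .$$
The intersection form descends to $N$, and the summands are orthogonal. Since $P_c$ is a permutation module, the boundary map
$$\partial:H^1(k(c),N_c)\to H^2(k(c),\mathbb Z)$$
is injective. The same holds over every finite extension of $k(c)$.

Let $\beta\in\operatorname{Br}k(C)$ pull back to $\mathcal A\in\operatorname{Br}X$. By Tsen's theorem, $\beta$ is represented by a 2-cocycle $b$ with values in $\bar k(C)^*$. Since $\pi^*\mathcal A\in\operatorname{Br}_1Y$, we have $f^*\operatorname{div}b=dD$ for a cochain $D$ of divisors on $\bar Y$. Discarding horizontal components, we may assume that $D$ takes values in $\bigoplus P_c$.

Then $D$ represents $\pi^*r(\mathcal A)$, and it also defines a class $w\in H^1(k,N)$. By Shapiro's lemma,
$$w=\sum_c\operatorname{Cor}_{k(c)/k}w_c,\qquad w_c\in H^1(k(c),N_c), \tag{3}$$
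a finite sum over representatives of Galois orbits. Here $\partial w_c$ is the class of $\operatorname{ord}_cb$. In particular, $n\beta=0$ implies $nw_c=0$.

**Lemma 4.1.** *For $u,v\in H^1(k(c),N_c)$, the class $u\cup v$ is an integer multiple of $\partial v$, and $u\cup u=(g-1)\partial u$.*

*Proof.* Lift cocycles representing $u,v$ to cochains $\tilde u,\tilde v$ in $P_c$. Write $d\tilde u=\nu_uF_c$ and $d\tilde v=\nu_vF_c$, so that $\nu_u,\nu_v$ represent $\partial u,\partial v$.

The intersection form maps $N_c$ to the permutation module $P_c^*$, whose $H^1$ vanishes. So the image of the cocycle $u$ is $d\lambda$ for some $\lambda\in P_c^*$. Then
$$d(\lambda\cup\tilde v)=\tilde u\cup\tilde v+\lambda(F_c)\nu_v,$$
which proves the first assertion.

The function $q(x)=(x^2+K_Y\cdot x)/2$ on $P_c$ is integer valued and Galois invariant. It satisfies
$$q(x+y)=q(x)+q(y)+x\cdot y,\qquad q(x+nF_c)=q(x)+n(g-1).$$
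Apply $q$ to the identity $\tilde u_\gamma+\gamma\tilde u_\tau=\tilde u_{\gamma\tau}+\nu_u(\gamma,\tau)F_c$. This gives
$$\tilde u_\gamma\cdot\gamma\tilde u_\tau=(g-1)\nu_u(\gamma,\tau)-\big(q(\tilde u_\gamma)+q(\tilde u_\tau)-q(\tilde u_{\gamma\tau})\big).$$
The last bracket is a coboundary. ∎

*Proof of Theorem E.* Let $w,w'$ be attached to $\beta,\beta'$. Since $\pi^*$ preserves intersection numbers, (3) and the projection formula give
$$\langle\mathcal A,\mathcal A'\rangle=w\cup w'=\sum_c\operatorname{Cor}_{k(c)/k}(w_c\cup w'_c).$$

Write the finite group generated by $w_c$ and $w'_c$ as $\langle u_1\rangle\oplus\langle u_2\rangle$. The cup product is antisymmetric on $H^1$. By Lemma 4.1 and the injectivity of $\partial$,
$$u_1\cup u_2\in\langle\partial u_1\rangle\cap\langle\partial u_2\rangle=0.$$
So $w_c\cup w'_c$ is an integer combination of the classes $u_i\cup u_i=(g-1)\partial u_i$. These classes are killed by 2, by antisymmetry. If $n$ kills $\beta$ and $\beta'$, then it kills each $\partial u_i$. Summing the corestrictions proves the theorem. ∎

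The same decomposition constrains a single class.

**Proposition 4.2.** *Let $X$ be geometrically rational and let $\mathcal A\in\operatorname{Br}X$ be vertical. Then the image of $r(\mathcal A)$ in $H^1(k,\Lambda/\Lambda^\Gamma)$ is a finite sum of classes $\operatorname{Cor}_{K/k}z$, where $K/k$ is finite and $z\in H^1(K,\Lambda/\Lambda^\Gamma)$ is killed by a cyclic extension of $K$.*

*Proof.* Here $\bar C\cong\mathbb P^1$, so all fibres have the same class, and that class is Galois invariant. Hence $\pi_*$ induces a map $N\to\Lambda/\Lambda^\Gamma$. It sends $w$ to the image of $r(\mathcal A)$, since $\pi_*\pi^*=\mathrm{id}$. The character $\partial w_c$ is killed by a cyclic extension of $k(c)$. By the injectivity of $\partial$, that extension kills $w_c$. Now apply (3). ∎

## 5. Proof of Theorem C

If $\mathrm B(X)$ is cyclic, use Theorem A. Two cases remain.

### 5.1. The case $(\mathbb Z/3)^2$

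By Theorem E, it suffices to show that the pairing on $H^1(G,\Lambda)$ is nonzero, since its values are killed by 3.

By Lemma 2.1, $G\subset W(3A_2)=S_3^3$. Its Sylow subgroup $G_3=G\cap(\mathbb Z/3)^3$ acts nontrivially on each $A_2$. Otherwise the nonzero class $[\omega]$ of that component would restrict to zero on $G_3$. An $\mathbb F_3$-vector space is not a union of three proper subspaces. So some $\tau\in G_3$ is nontrivial on all three components, and $1+\tau+\tau^2=0$ on $R$.

Since $R^\tau_{\mathbb Q}=0$, restriction from $H^1(G,\Lambda)$ to $H^1(\langle\tau\rangle,\Lambda)$ is injective by (2). The target is $R/(\tau-1)R^*$, of order $27/3=9$. So restriction is bijective, and we may compute over $\langle\tau\rangle$.

The isomorphism $H^2(\langle\tau\rangle,\mathbb Z)\cong\mathbb Z/3$ sends a cocycle $\nu$ to $\sum_i\nu(\tau^i,\tau)$. For $x,y\in R$, the cup product of the cocycles $\tau\mapsto x$ and $\tau\mapsto y$ maps to
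$$x\cdot\tau y+(x+\tau x)\cdot\tau^2y=x\cdot(\tau-1)y\pmod 3 .$$
If this always vanished, then $(\tau-1)R\subset3R^*$. That is impossible, since these sublattices have indices $27$ and $243$ in $R$. ∎

### 5.2. The case $(\mathbb Z/2)^2$

Choose $L$ and roots $\alpha_1,\alpha_2$ as in Lemma 2.2, with signs such that $\alpha_1\cdot\alpha_2=1$. Let $\sigma$ generate $\operatorname{Gal}(L/k)$, and put $\delta=\alpha_1-\alpha_2$, so that $\delta^2=-6$. By $(*)$, these classes are represented by line bundles on $X_L$.

The system $|H+\alpha_1|$ shows that $X_L$ is rational. Joining an $L$-point to its conjugate produces a $k$-point. A smooth cubic surface with a rational point is unirational over any field [Ko], so $X(k)$ is Zariski dense.

**Step 1: every geometric plane section $E$ satisfies $h^0(E,\delta)\le1$.**

The curve $E$ is reduced and connected, and $\delta\cdot E=0$. The assertion is clear if $\delta$ has degree 0 on every component. Otherwise $\delta\cdot E'<0$ for some component $E'$. Putting $E''=E-E'$, we have
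$$H^0(E,\delta)=H^0(E'',\delta-E').$$
For every line $l$ we have $|\delta\cdot l|\le2$. One of $E',E''$ is a line, and $E'\cdot E''=2$. So $\delta-E'$ has degree at most 0 on $E''$.

This settles the case where $E''$ is irreducible. Otherwise $E''$ is a pair of lines, and the degree on each is at most 1. If both degrees are 0, then $h^0=1$. If one is negative, all sections vanish on that line, and again $h^0\le1$.

**Step 2: a quadric surface of plane sections.**

Riemann–Roch gives $\chi(\delta)=\chi(\delta-H)=-2$. For both classes, $H^0$ and $H^2$ vanish, by Serre duality and intersection with $H$. Multiplication thus gives a linear map between 4-dimensional spaces
$$\Phi:H^0(X_L,H)\to\operatorname{Hom}\big(H^1(X_L,\delta-H),\,H^1(X_L,\delta)\big).$$
If $E_h$ is the plane section $h=0$, then $\ker\Phi(h)=H^0(E_h,\delta)$. By Step 1, $\Phi$ is injective, hence bijective.

So $\det\Phi=0$ defines a smooth quadric $\Sigma\cong\mathbb P^1_L\times\mathbb P^1_L$ in the dual projective space. If $h\in\Sigma$ and $E_h$ is geometrically integral, then $\mathcal O_{E_h}(\delta)$ is trivial.

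**Step 3: choice of a plane.**

Choose $P\in X(k)$ lying on no line of $X$ and not on the quadric dual to $\Sigma$. The planes in $\Sigma$ through $P$ form a smooth conic $\Sigma_P\cong\mathbb P^1_L$. Only finitely many of them contain a line of $X$.

We can choose $h\in\Sigma_P(L)$ such that $E=E_h$ is geometrically integral, and such that $h$, $\sigma h$ and an equation of the tangent plane at $P$ are linearly independent. Indeed, these are nonempty open conditions on the $k$-rational surface $R_{L/k}\Sigma_P$, which geometrically is a product of two conics in the plane of all planes through $P$.

The $k$-line $h=\sigma h=0$ then meets $X$ transversally at $P$. Its intersection with $X$ is $P\sqcup Z$, where $Z$ is a $k$-scheme of length 2. On $E$, the form $\sigma h$ cuts out the Cartier divisor $P+Z$.

**Step 4: three quadrics in one pencil.**

Since $h^0(H+\alpha_i)=3$, there is a curve $T_i\in|H+\alpha_i|$ over $L$ containing $Z$. The divisor $T_i+\sigma T_i$ is cut out by a quadratic form $q_i$ over $k$. Neither $T_i$ nor $\sigma T_i$ contains $E$, since $\pm\alpha_i$ is not effective. Write
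$$T_i|_E=Z+P_i,\qquad \sigma T_i|_E=Z+P'_i,$$
with $P_i,P'_i$ effective Cartier divisors of degree 1. As $\mathcal O_E(\delta)$ is trivial, $P_1\sim P_2$ and $P'_1\sim P'_2$. On an integral plane cubic this implies $P_1=P_2$ and $P'_1=P'_2$. So $q_1$ and $q_2$ have the same divisor on $E$.

For any root $\alpha$ we have $H^0(\bar X,\alpha)=0$, and Riemann–Roch gives $H^1(\bar X,\alpha-H)=0$. Hence $\mathcal O_E(\alpha)$ is nontrivial. Since $\mathcal O_E(P_i-P)\cong\mathcal O_E(\alpha_i)$ and $\mathcal O_E(P'_i-P)\cong\mathcal O_E(-\alpha_i)$, neither $P_i$ nor $P'_i$ equals $P$. Thus $q_i(P)\ne0$.

Rescale over $k$ so that $q_1(P)=q_2(P)$. Then $q_1-q_2$ vanishes on $E$, so it is divisible by $h$. By conjugation it is also divisible by $\sigma h$. Therefore
$$q_1=q_2+\kappa\,h\,\sigma h\qquad\text{for some }\kappa\in k.$$

Put $t=q_2/(h\,\sigma h)\in k(X)$. The algebras $(L/k,t+\kappa)$ and $(L/k,t)$ are unramified, and their images under $r$ are $[\alpha_1/2]$ and $[\alpha_2/2]$. They generate $\mathrm B(X)$, and both are vertical for $t:X\dashrightarrow\mathbb P^1$. ∎

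## 6. Proof of Theorem D

Use the notation of Lemma 2.2, and let $\sigma$ generate $\operatorname{Gal}(L/k)$.

**Part 1.** The generators of $H^1(k,\Lambda)$ are inflated from the cocycles $\sigma\mapsto e_0-e_1$ and $\sigma\mapsto e_0-e_2$. Their cup product has value $1$ at $(\sigma,\sigma)$. It is therefore the nonzero element of $H^2(\operatorname{Gal}(L/k),\mathbb Z)$, namely $\chi_L$. Apply Theorem E.

**Parts 2 and 3, when $X(k)\neq\emptyset$.** This is the argument of [VAV, Proposition 6.1], and it works in every characteristic. Let $P\in X(k)$. For $i=0,1,2$, let $D_i$ be the member of $|H/2+e_i|$ through $P$. Then $D_i+\sigma D_i$ is a hyperplane section $h_i=0$ singular at $P$. So the three forms $h_i$ lie in the 2-dimensional space of linear forms vanishing on the tangent plane at $P$. The generators $(L/k,h_0/h_1)$ and $(L/k,h_0/h_2)$ are thus pullbacks of 2-torsion classes under projection from that plane.

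**Parts 2 and 3, when $X(k)=\emptyset$.** We show that $g(f)$ is odd for every $f$.

An intersection of two quadrics in characteristic ≠ 2 with a closed point of odd degree has a rational point, by the theorems of Amer–Brumer and Springer [Br]. So all closed points of $X$ have even degree. This remains true over the perfect closure of $k$.

Next, $\Lambda^\Gamma=\mathbb ZH$, as observed in [LS]. To check this, choose $\gamma\in G$ acting by $-1$ on $e_0,e_1,e_2$. It makes an odd number of sign changes on $e_3,e_4$. If $R^G\ne0$, then after renumbering $\gamma e_3=-e_3$ and $\gamma e_4=e_4$. It follows that $G$ fixes $e_4$, and hence that $G=\{1,\gamma\}$. Any line $l$ then satisfies $l\cdot\gamma l=\frac14+1-\frac14=1$. So $l\cap\gamma l$ is a rational point, a contradiction.

Now resolve $f$ as in §4. The fibre class is Galois invariant, so it has the form
$$F=\mu H-\sum\mu_iE_i,$$
where the $E_i$ are the total transforms of the geometric exceptional curves. These form Galois orbits of even size, and $\mu_i$ is constant on each orbit. Therefore
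$$2g(f)-2=F^2+K_Y\cdot F=4\mu(\mu-1)-\sum\mu_i(\mu_i-1)\equiv0\pmod4 .$$

If $\operatorname{Br}X$ is vertical for $f$, then $\chi_L=(g(f)-1)\psi$ with $g(f)-1$ even. In the situation of part 2 we may take $2\psi=0$, which gives the contradiction $\chi_L=0$. In general we get $\chi_L\in2\hat\Gamma$. This means that $L$ lies in a cyclic quartic extension of $k$, which is equivalent to $\varepsilon$ being a sum of two squares. Parts 2 and 3 follow.

With part 1, this also excludes every map with $g(f)\le2$ when $X(k)=\emptyset$, for any $\varepsilon$. In particular it recovers the theorem of [LS] on projections from planes.

**The surface (1).** This example is modelled on those of [LS]. Put
$$Q_0=uv-x^2-3y^2,\qquad Q_1=(u+2v)(2u+3v)-x^2-3z^2.$$
Up to a unit of $\mathbb Z[1/6]$, the determinant of $\lambda Q_0+\mu Q_1$ is
$$\lambda\mu(\lambda+\mu)(\lambda^2+14\lambda\mu+\mu^2).$$
This form is separable over $\mathbb Z[1/6]$, so $X$ is smooth with good reduction at every prime $p\ge5$. The Chevalley–Warning theorem and Hensel's lemma give $\mathbb Q_p$-points for these primes. In coordinates $(u:v:x:y:z)$, the point $(2:2:1:1:\sqrt{59/3})$ is defined over $\mathbb R$ and $\mathbb Q_2$. The point $(-3:2:0:\sqrt{-2}:0)$ is defined over $\mathbb Q_3$.

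The three rank 4 forms $Q_0$, $Q_1$ and
$$Q_1-Q_0=2(u^2+3uv+3v^2)+3(y^2-z^2)$$
all have discriminant $-3$ modulo squares. By [VAV, Theorem 3.4], $\mathrm B(X)\cong(\mathbb Z/2)^2$ with $\varepsilon=-3$, which is not a sum of two squares. By part 3, it remains to show that $X(\mathbb Q)=\emptyset$.

At a rational point, $uv=0$ would force $x=y=0$ and then $z^2=2v^2$ or $3z^2=2u^2$, which is impossible. So $uv>0$, and we may take $u,v$ to be coprime positive integers. Then $u+2v$ and $2u+3v$ are also coprime and positive.

Both $uv$ and $(u+2v)(2u+3v)$ are norms from $\mathbb Q(\sqrt{-3})$. Hence every prime congruent to 2 modulo 3 divides each of the four factors to an even power. So none of the four is congruent to 2 modulo 3. If $3\mid u$, then $v\equiv1$ and $u+2v\equiv2$. If $3\nmid u$, then $u\equiv1$ and $2u+3v\equiv2$. Both cases are contradictions. ∎

## 7. Proof of Theorem B

Realize $E_7$, with the sign of the form reversed, as
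$$R=\Big\{x\in\mathbb Z^8\cup(\tfrac12+\mathbb Z)^8:\ \sum x_i=0\Big\}.$$
The subgroup $S_8=W(A_7)$ permutes the coordinates. Surfaces of degree 2 with this Galois group are studied in [EJ19]. We need one with a rational point, so we recall the standard construction by cuspidal cubics (compare [Sh]).

**Lemma 7.1.** *If $\operatorname{char}k=0$, every continuous homomorphism $\rho:\Gamma\to W(E_8)$ is the Galois action on the Picard group of a del Pezzo surface of degree 1 over $k$.*

*Proof.* Over $\bar k$, consider quadruples consisting of:

* a del Pezzo surface $S$ of degree 1;
* an integral cuspidal curve $D\in|-K_S|$;
* an isomorphism $\operatorname{Pic}^0D\cong\mathbb G_a$;
* a marking $\mu:\mathbb Z^{1,8}\cong\operatorname{Pic}S$, that is, an isometry respecting the canonical class.

Restriction of line bundles to $D$ gives a homomorphism $\theta$ from the root lattice to $\bar k$.

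The marking presents $S$ as a blow-up of $\mathbb P^2$. There are unique coordinates in which the smooth locus of the image of $D$ is $\{(t,t^3)\}$ and $t$ induces the given isomorphism with $\mathbb G_a$. The parameters $t_i$ of the eight points are determined by
$$\theta(E_i-E_j)=t_i-t_j,\qquad\theta(\ell-E_1-E_2-E_3)=-t_1-t_2-t_3.$$
The points are in general position exactly when $\theta$ vanishes on no root. So each such $\theta$ determines a quadruple, up to unique isomorphism.

By Hilbert 90, the $\rho$-equivariant homomorphisms $\theta$ are Zariski dense among all homomorphisms. Choose one vanishing on no root. The $\gamma$-conjugate of its quadruple is uniquely isomorphic to the same quadruple with marking $\mu\rho(\gamma)$. These isomorphisms form a descent datum, which is effective because $-K_S$ is ample. The descended surface has Galois action $\rho$. ∎

Let $k$ be a number field. Apply the lemma to a surjection $\Gamma\to S_8\subset W(E_7)\subset W(E_8)$, where $W(E_7)$ is the stabilizer of an exceptional class. Contracting that curve gives a del Pezzo surface $X$ of degree 2 with a rational point and $G=S_8$. Brauer groups and verticality are birational invariants, so it suffices to treat $X$.

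By (2), $H^1(k,\Lambda)=A_7^*/E_7^*=\mathbb Z/2$. Since $X(k)\neq\emptyset$, this group equals $\mathrm B(X)$.

Index the coordinate vectors $b_q$ by the quaternion group $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, and embed $Q$ in $S_8$ by left multiplication. Let $a\in H^1(k,\Lambda)$ be the class of the cocycle $\gamma\mapsto\gamma b_1-b_1$. We show that a Brauer class with image $a$ is not vertical. In particular $a\ne0$, and the theorem follows.

Verticality survives finite extensions of $k$, so we may assume that $G=Q$. Then $\Lambda^\Gamma=\mathbb ZH$ and $\Lambda/\Lambda^\Gamma=R^*$. Let $s=-1\in Q$, and put
$$x=\tfrac12(1-s)(b_1+b_{\mathbf i}+b_{\mathbf j}+b_{\mathbf k})\in R .$$
Define
$$\varphi:H^1(Q,R^*)\to\mathbb Z/2,\qquad\varphi(z)=z_s\cdot x\bmod2 .$$
This is well defined because $sx=-x$. We have $\varphi(a)=(b_{-1}-b_1)\cdot x=1$ in $\mathbb Z/2$.

By Proposition 4.2, it suffices to prove that $\varphi(\operatorname{Cor}_{K/k}z)=0$ whenever $z\in H^1(K,R^*)$ is killed by a cyclic extension of $K$. Let $U\subset Q$ be the image of $\operatorname{Gal}(\bar k/K)$. Since $R^*$ is torsion free, $H^1(K,R^*)=H^1(U,R^*)$, and $\operatorname{Cor}_{K/k}z$ is an integer multiple of $\operatorname{Cor}_U^Qz$.

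If $U=1$, then $z=0$.

If $U=Q$, the absolute Galois group of any cyclic extension of $K$ has image containing $[Q,Q]=\langle s\rangle$. So $z$ restricts to zero on $\langle s\rangle$, and $\varphi(z)=0$.

In the remaining cases $s\in U$ and $[Q:U]$ is even. A direct calculation gives
$$x-\mathbf ix=(1-s)(b_1-b_{-\mathbf j}),\qquad x-\mathbf jx=(1-s)(b_1-b_{-\mathbf k}).$$
Hence $qx\equiv x\pmod{(1-s)R}$ for all $q\in Q$. Since $sz_s=-z_s$, the vector $z_s$ has even product with every element of $(1-s)R$. As $s$ is central, the double coset formula gives
$$\varphi(\operatorname{Cor}^Q_Uz)=\sum_{q\in Q/U}qz_s\cdot x\equiv[Q:U]\,(z_s\cdot x)\equiv0\pmod 2 .$$
This proves Theorem B. ∎
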